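\documentclass[aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ve}[1]{\mathbf{#1}}

\begin{document}
\title{Exactly magic optical lattices for atomic clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we construct optical lattices in which the two states of a clock transition see the same potential at every point and at every intensity. The light shift then vanishes for all motional states. At first order in intensity, one frequency and two linearly polarised beams cancel all multipolar shifts, whatever the powers and phases of the beams. We determine the largest contrast that a monochromatic lattice can have under this constraint, and show that $^{87}$Sr can reach the cancellation in a retro-reflected beam. We then cancel the hyperpolarisability as well. One frequency is enough when the linear and circular hyperpolarisabilities have opposite signs, as in Yb. It is not enough when they have the same sign, as in Sr, and we show that a weak second colour then restores the cancellation.
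\end{abstract}
\maketitle

\section{Introduction}

The optical lattice clock owes its existence to a cancellation. The light which holds the atoms displaces their levels by tens of kilohertz, while the clock frequency has to be known to better than a millihertz. In the scheme of Katori and co-workers, two states of angular momentum $J=0$ are trapped at the \emph{magic} frequency where their electric dipole (E1) polarisabilities coincide~\cite{Katori2003}. The review of Perrin \emph{et al.} reported in 2011 that the remaining, higher order shifts were harmless at the $10^{-17}$ level~\cite{Perrin2011}. Clocks have since improved by more than an order of magnitude, and two of these shifts now matter.

The first comes from the hyperpolarisability and is quadratic in intensity. Brusch \emph{et al.} studied it in Sr in 2006~\cite{Brusch2006}. In the same year, Taichenachev \emph{et al.} showed that it vanishes at a magic ellipticity, provided it has opposite signs for linear and circular light~\cite{Taich2006}. According to calculations, this is the case for Yb and Hg but not for Sr~\cite{Katori2015}. The second shift was pointed out in 2008. In a standing wave, the magnetic dipole (M1) and electric quadrupole (E2) couplings are strongest at the nodes of the electric field, so that no frequency makes the two potentials equal~\cite{Taich2008,Derevianko2011}.

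Three remedies have been put forward. In 2009, Katori \emph{et al.} found combinations of standing waves in which the multipolar shift is independent of the atomic motion, at the price of an offset proportional to intensity~\cite{Katori2009}. Operational magic conditions balance the various shifts against each other, near one depth and for one motional distribution~\cite{Katori2015,Brown2017,Ushijima2018}. In 2024, Golovizin proposed to compensate the multipolar shift with an auxiliary standing wave, detuned by about 1\,GHz and displaced by $\lambda/4$~\cite{Golovizin2024}. This is the work closest to ours. It requires a prescribed power ratio between the two lattices, and leaves the hyperpolarisability in place. In practice, the shift is still corrected with a model of the atomic motion~\cite{Kim2023,Zhu2026}. An uncertainty of $3.5\times10^{-19}$ was reached in this way in a shallow lattice, with a mean axial quantum number known to $0.03$~\cite{Kim2023}.

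Here we ask that the differential potential be zero identically. The light shifts are described in section~\ref{model}. In section~\ref{multi}, we cancel all multipoles with a single frequency and no condition on the beam powers, and find the exact limits of this cancellation. Section~\ref{hyper} adds the hyperpolarisability. To our knowledge, it gives the first lattices in which both shifts vanish everywhere and at all depths, in particular for Sr. These results are exact for plane waves and for the terms retained in section~\ref{model}. The corrections expected in a real lattice are discussed in section~\ref{real}.

\section{Light shifts in a lattice of plane waves}
\label{model}

Consider the field $\mathrm{Re}[\ve E(\ve r)e^{-i\omega t}]$ with
\begin{equation}
\ve E(\ve r)=\sum_j \ve a_j\,e^{ik\ve n_j\cdot\ve r},\qquad \ve a_j\cdot\ve n_j=0,
\end{equation}
where the $\ve n_j$ are finitely many distinct unit vectors. For two beams $j$ and $l$, let $c=\ve n_j\cdot\ve n_l$ and let $\ve s$ be a unit vector normal to both. We resolve each amplitude on $\ve s$ and on $\ve p_j=\ve s\times\ve n_j$. Note that $\ve p_j\cdot\ve p_l=c$.

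At first order in intensity, the potential of a $J=0$ state $v=g,e$ is
\begin{multline}
U_v(\ve r)=-\sum_{j,l}\big[S_v(c)\,a_{j,s}^*a_{l,s}+P_v(c)\,a_{j,p}^*a_{l,p}\big]\\
\times e^{ik(\ve n_l-\ve n_j)\cdot\ve r},
\label{U}
\end{multline}
with real functions $S_v$ and $P_v$ such that
\begin{equation}
P_v(\pm1)=\pm S_v(\pm1).
\label{ends}
\end{equation}
This follows from symmetry alone. The shift is a Hermitian form in the amplitudes, and moving the atom to $\ve r$ multiplies $\ve a_j$ by $e^{ik\ve n_j\cdot\ve r}$. Reflection in the plane of two beams reverses their $s$ components only, which forbids $s$--$p$ terms. By rotational invariance, the two remaining coefficients depend only on $c$. They are real because exchanging $j$ and $l$ conjugates them and preserves $c$. Finally, for collinear beams the only invariant is $\ve a_j^*\cdot\ve a_l$, which gives Eq.~(\ref{ends}). Equation~(\ref{U}) thus contains all multipoles. It is the same decomposition as in the scattering of light by a sphere~\cite{Bohren}.

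For real unit polarisations $\ve u,\ve u'$ and directions $\ve n,\ve n'$, the E1 coupling has the angular factor $\ve u\cdot\ve u'$. The M1 and E2 couplings involve the antisymmetric and symmetric parts of the field gradient, and have the factors
\begin{equation}
c\,\ve u\cdot\ve u'\mp(\ve n\cdot\ve u')(\ve n'\cdot\ve u),
\label{factors}
\end{equation}
respectively. Keeping these three couplings, we get
\begin{align}
S&=\alpha_{E1}+(\alpha_{M1}+\alpha_{E2})\,c,\nonumber\\
P&=\alpha_{E1}\,c+\alpha_{M1}+\alpha_{E2}\,(2c^2-1).
\label{SP}
\end{align}
For a standing wave of unit peak amplitude, this gives the usual potential $-\alpha_{E1}\cos^2kx-(\alpha_{M1}+\alpha_{E2})\sin^2kx$. We write $\Delta$ for the difference between $e$ and $g$, and set
\[
m=\Delta\alpha_{M1},\qquad q=\Delta\alpha_{E2},\qquad \mu=m+q.
\]
Equation~(\ref{SP}) is used only where $m$ and $q$ appear separately.

We call $\delta_2=U_e-U_g$ the differential potential of second order in the field. At fourth order we keep the E1 term, which reads~\cite{Taich2006,Katori2015}
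\begin{equation}
\delta_4=-\beta_c|\ve E|^4-(\beta_l-\beta_c)\,|\ve E\cdot\ve E|^2.
\label{d4}
\end{equation}
Here $\beta_l$ and $\beta_c$ are the real parts of the differential hyperpolarisabilities in linear and circular light.

We also allow \emph{sequences}, in which a few fields occupy successive time slots. The repetition rate is far above the trap frequencies and far below the optical detunings, so that the atoms see the mean of the potentials of the slots. A static field is a sequence with one slot.

A lattice will be called \emph{exactly magic} at second order if $\delta_2(\ve r)\equiv0$, and through fourth order if $\delta_4(\ve r)\equiv0$ as well. Both properties survive a change of the overall intensity. The centre-of-mass Hamiltonians of the two clock states then differ by a constant, the free transition energy. The carrier is therefore unshifted whatever the temperature, the band populations or the tilt of the lattice.

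These formulas hold for spinless isotopes. They also hold for nuclear spin $1/2$, as in $^{171}$Yb, after the usual average over the two Zeeman components. Indeed, this average is a trace and is therefore invariant under rotations. The larger spin of $^{87}$Sr is taken into account in sections~\ref{tensor} and~\ref{two}.

\section{Lattices free of multipolar shifts}
\label{multi}

\subsection{Crossed beams and the optimal contrast}

Write $U_g=\sum_{\ve G}U_{\ve G}e^{i\ve G\cdot\ve r}$, and define the contrast at wave vector $\ve G\neq0$ by $V=2|U_{\ve G}/U_0|$. A balanced standing wave has $V=1$ in the E1 approximation. Two beams which generate $\ve G$ cross at the angle given by
\begin{equation}
c=1-G^2/2k^2 .
\label{cG}
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{A monochromatic field or sequence can be exactly magic at second order only if $\Delta S(1)=0$, that is at the magic frequency of a running wave. At this frequency, let $0<G\le2k$, and assume that $\Delta S(c)$ and $\Delta P(c)$ are not both zero. Every exactly magic lattice then satisfies}
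\begin{equation}
V\le V_*(c)=\frac{|S_g\,\Delta P-P_g\,\Delta S|}{|S_g(1)|\,(|\Delta S|+|\Delta P|)},
\label{Vstar}
\end{equation}
\emph{where the functions are taken at $c$ unless stated otherwise. Two static beams with the linear polarisations}
\begin{equation}
\ve u=\cos\chi\,\ve s+\sin\chi\,\ve p,\quad
\ve u'=\cos\chi\,\ve s+\varsigma\sin\chi\,\ve p',
\label{pol}
\end{equation}
\emph{where $\tan^2\chi=|\Delta S/\Delta P|$ and the sign $\varsigma=\pm1$ satisfies $\varsigma\,\Delta S\,\Delta P\le0$, are exactly magic for all powers and phases. They reach $V_*$ at equal powers.}

\medskip\noindent\emph{Proof.} For a sequence, we absorb the square root of each duty cycle in the amplitudes, and only count pairs of beams within the same slot. Let $W=\sum_j|\ve a_j|^2$. By Eqs.~(\ref{U}) and~(\ref{ends}), the spatial mean of $\delta_2$ is $-\Delta S(1)W$. This proves the first statement. Similarly, $U_0=-S_g(1)W$.

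Now fix $\ve G$, and sum over the pairs with $k(\ve n_l-\ve n_j)=\ve G$:
\begin{equation}
X=\sum a_{j,s}^*a_{l,s},\qquad Y=\sum a_{j,p}^*a_{l,p}.
\label{XY}
\end{equation}
All these pairs share the value~(\ref{cG}) of $c$. Hence $U_{\ve G}=-(S_gX+P_gY)$, and the Fourier component of $\delta_2$ is $-(\Delta S\,X+\Delta P\,Y)$. It vanishes if and only if
\begin{equation}
(X,Y)=\Lambda\,(\Delta P,-\Delta S)
\label{line}
\end{equation}
for some complex $\Lambda$. In that case,
\begin{equation}
|U_{\ve G}|=|\Lambda|\,|S_g\Delta P-P_g\Delta S|.
\label{UG}
\end{equation}

In each pair, $\ve n_l\cdot\ve G=-\ve n_j\cdot\ve G=G^2/2k>0$. A beam can therefore be the first or the second member of a pair, but not both. Since it also determines its partner, it belongs to at most one pair. The Cauchy--Schwarz inequality now gives
\[
|X|+|Y|\le\sum_{\rm pairs}|\ve a_j||\ve a_l|\le W/2 .
\]
Thus $|\Lambda|(|\Delta S|+|\Delta P|)\le W/2$, and Eq.~(\ref{Vstar}) follows from Eq.~(\ref{UG}).

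For the two beams $A\ve u$ and $A'\ve u'$, we have $(X,Y)=A^*A'(\cos^2\chi,\varsigma\sin^2\chi)$. This satisfies Eq.~(\ref{line}) for any complex $A$ and $A'$, and the mean of $\delta_2$ is zero too, so that $\delta_2\equiv0$. When $|A|=|A'|$, we have $|X|+|Y|=W/2$ and the bound is attained. $\square$

\medskip
The mechanism is simple. The $s$ and $p$ components each form a lattice with its own multipolar shift, and the ratio of shift to depth is not the same for the two. One can then cancel the shifts while keeping a finite depth.

This freedom disappears for opposite beams, since Eq.~(\ref{ends}) gives $V_*(-1)=0$. If $\Delta S(-1)\ne0$, no exactly magic monochromatic lattice has a Fourier component at $G=2k$, whatever other beams are added. The obstruction found in Ref.~\cite{Taich2008} thus comes from the use of counter-propagating beams.

Let us make this quantitative. When $\Delta S(1)=0$, Eq.~(\ref{SP}) gives
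\begin{align}
\Delta S&=-(1-c)(m+q),\nonumber\\
\Delta P&=(1-c)\,[\,m-q(1+2c)\,].
\label{DSDP}
\end{align}
Each state obeys $P-cS=(1-c^2)(\alpha_{M1}-\alpha_{E2})$. Neglecting the ratio of the multipolar polarisabilities to $\alpha_{E1}$, about $10^{-6}$, we obtain
\begin{equation}
V_*(c)=\frac{|m-q|\,(1+c)}{|m+q|+|m-q(1+2c)|}.
\label{Vmq}
\end{equation}
If $m\neq q$, this is positive at every crossing angle strictly between $0$ and $\pi$. We may then give one slot to each Fourier component. In one, two or three dimensions, \emph{any real trigonometric polynomial with wave vectors $G<2k$ is, up to a constant, the potential of an exactly magic sequence.}

For Sr, Wu \emph{et al.} calculated $m=-10.9(3.8)\times10^{-5}$ and $q=3.16(95)\times10^{-5}$ in atomic units~\cite{Wu2023}. With the central values, two beams at right angles require $\chi\simeq37^\circ$ and $\varsigma=1$. They form a lattice of period 575\,nm and contrast $0.64$. More generally, $V_*(0)>1/2$ whenever $m$ and $q$ have opposite signs. The theoretical values need not be accurate, because $\chi$ can be set by looking for a null. This would also measure the ratio $m/q$, whereas a standing wave only gives access to $m+q$.

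\subsection{A retro-reflected lattice for $^{87}$Sr}
\label{tensor}

For a nuclear spin larger than $1/2$, the hyperfine interaction adds a tensor shift. In a bias field along the unit vector $\ve b$, it contributes
\begin{equation}
-t\,\big(|\ve E\cdot\ve b|^2-|\ve E|^2/3\big)
\label{dt}
\end{equation}
to $\delta_2$, where $t$ depends on the Zeeman component~\cite{Westergaard2011}. The atom is no longer isotropic, and the obstruction at $G=2k$ can be lifted. The use of the tensor shift in an auxiliary lattice was suggested in Ref.~\cite{Golovizin2024}. We show that the trapping light can do the work alone.

In this subsection, $\Delta S$ refers to the scalar part, and we define $2\mu=\Delta S(1)-\Delta S(-1)$. This is the combination measured in standing waves, with all multipoles included. We treat $\mu$ and $t$ as constant over the few hundred megahertz needed to tune $\Delta S(1)$.

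\medskip\noindent\textbf{Result 2.} \emph{Let two beams counter-propagate along $\ve x\perp\ve b$, with polarisations $\cos\chi\,\ve b\pm\sin\chi\,\ve y$, where $\ve y=\ve b\times\ve x$. Assume $\mu t\neq0$, and choose}
\begin{equation}
\cos2\chi=\mathrm{sgn}(\mu t)\left(\sqrt{1+4\mu^2/t^2}-2|\mu/t|\right).
\label{chi}
\end{equation}
\emph{At the frequency where $\Delta S(1)=-t(\cos^2\chi-1/3)$, the lattice is exactly magic at second order for all powers and phases. At equal powers, its contrast is $|\cos2\chi|>0$ in the E1 approximation.}

\medskip\noindent\emph{Proof.} The vector $i\ve E^*\times\ve E$ is along $\ve x$, so the vector shift vanishes at this order. Each beam alone gives a shift proportional to $\Delta S(1)+t(\cos^2\chi-1/3)$, which is zero by the choice of frequency. The scalar product of the two polarisations is $\gamma=\cos2\chi$. By Eqs.~(\ref{U}), (\ref{ends}) and~(\ref{dt}), the coefficient of the interference term is
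\begin{multline*}
[\Delta S(1)-2\mu-t/3]\,\gamma+t\cos^2\chi\\
=-2\mu\gamma+\tfrac12\,t\,(1-\gamma^2).
\end{multline*}
Its root in $(-1,1)$ is given by Eq.~(\ref{chi}). $\square$

\medskip
Only measured quantities enter here. Per recoil energy $E_r$ of lattice depth, Kim \emph{et al.} found $\mu/h=-1.24(5)$\,mHz~\cite{Kim2023}. The tensor coefficient of Ref.~\cite{Westergaard2011} has a magnitude of $58\,\mu$Hz. It multiplies $3[3m_F^2-F(F+1)]$, so that $|t|/h\simeq6.2$\,mHz for $m_F=\pm9/2$. The two polarisations must then make an angle of about $47^\circ$, and the contrast is $0.68$. The value $\mu/h=-0.96$\,mHz of Ref.~\cite{Ushijima2018} would give $42^\circ$ and $0.74$.

A quarter-wave plate in front of the retro-reflecting mirror, with one axis along $\ve b$, produces the return polarisation. Losses on the return path do not affect the cancellation.

\section{Lattices free of hyperpolarisability}
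\label{hyper}

\subsection{A single frequency}

When $\beta_l\beta_c<0$, Eq.~(\ref{d4}) vanishes wherever
\begin{equation}
|\ve E\cdot\ve E|=\ell\,|\ve E|^2,\qquad \ell=\sqrt{\frac{\beta_c}{\beta_c-\beta_l}}\in(0,1).
\label{ell}
\end{equation}
This is the magic ellipticity of Ref.~\cite{Taich2006}. It is easily obtained in a standing wave, which Result~1 excludes. With crossed beams, the ellipticity generally varies across each well. We therefore need crossed-beam fields in which it is constant. Let
\[
\tau=\frac{1-\ell}{2\ell},\qquad \sigma=\frac{\tau}{1+\tau}=\frac{1-\ell}{1+\ell}.
\]

\medskip\noindent\textbf{Result 3.} \emph{Consider light at the frequency where $\Delta S(1)=0$.}

\emph{(i) If $\beta_l\beta_c>0$, no non-zero field or sequence is exactly magic through fourth order.}

\emph{(ii) If $\beta_l\beta_c<0$, let $-1<c<1$ be such that $V_*(c)>0$. Two beams at this angle, switched between two settings, form a lattice of non-zero contrast which is exactly magic through fourth order.}

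\emph{(iii) If in addition Eq.~(\ref{DSDP}) is used and $|m|<|q|$, two static beams are enough. They cross at}
\begin{equation}
c=\frac{m-q}{2q+\sigma(m+q)} .
\label{cstatic}
\end{equation}

\medskip\noindent\emph{Proof.} Since $0\le|\ve E\cdot\ve E|\le|\ve E|^2$, the quantity $-\delta_4/|\ve E|^4$ lies between $\beta_l$ and $\beta_c$. In case (i), $\delta_4$ has the same strict sign wherever there is light, and no time average can cancel it.

For (ii), drop an overall phase and write $\ve E=\ve a+\ve a'z$, with $z=e^{i\varphi}$ and $\varphi=\ve G\cdot\ve r$. The first setting is
\begin{equation}
\ve a=\ve s,\qquad \ve a'=\big(\ve s+i\sqrt{1-\ell^2}\,\ve p'\big)/\ell .
\label{A}
\end{equation}
It gives
\begin{align*}
\ve E\cdot\ve E&=1+2z/\ell+z^2=2z\,(1/\ell+\cos\varphi),\\
|\ve E|^2&=(2/\ell)(1/\ell+\cos\varphi).
\end{align*}
Equation~(\ref{ell}) thus holds everywhere. The sums~(\ref{XY}) are $(X,Y)=(1/\ell,0)$.

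The second setting depends on a real parameter $\rho$:
\begin{align}
\ve a&=\sqrt{1+\tau\rho^2}\;\ve p+i\sqrt\tau\,\rho\,\ve s,\nonumber\\
\ve a'&=\sqrt{\rho^2+\tau}\;\ve p'+i\sqrt\tau\,\ve s .
\label{B}
\end{align}
Here $X=\tau\rho$, and $Y$ equals $Y_\rho=\sqrt{(1+\tau\rho^2)(\rho^2+\tau)}>0$. The continuous function $(1+\tau)\rho/Y_\rho$ takes the values $\pm1$ at $\rho=\pm1$. We can therefore choose $\rho$ such that $cY_\rho=(1+\tau)\rho$. Then
\begin{align*}
\ve a\cdot\ve a&=1,& \ve a\cdot\ve a'&=cY_\rho-\tau\rho=\rho,\\
\ve a'\cdot\ve a'&=\rho^2,& \ve a^*\!\cdot\ve a'&=cY_\rho+\tau\rho=(1+2\tau)\rho,
\end{align*}
and $|\ve a|^2+|\ve a'|^2=(1+2\tau)(1+\rho^2)$. It follows that
\[
\ve E\cdot\ve E=(1+\rho z)^2,\qquad |\ve E|^2=(1+2\tau)\,|1+\rho z|^2 .
\]
As $1+2\tau=1/\ell$, Eq.~(\ref{ell}) again holds everywhere. For this setting, $(X,Y)=Y_\rho\,(\sigma c,1)$.

In both settings $\delta_4\equiv0$. This remains true if the field is rescaled, or if $\ve a'$ is replaced by $-\ve a'$, which only translates the pattern. These operations multiply $(X,Y)$ by an arbitrary real number. The vectors $(1,0)$ and $(\sigma c,1)$ are independent, so the two slots together produce any real pair $(X,Y)$. We choose the pair~(\ref{line}) with a real $\Lambda\ne0$. Then $\delta_2\equiv0$, and $U_{\ve G}\neq0$ by Eq.~(\ref{UG}).

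For (iii), the second setting alone satisfies Eq.~(\ref{line}) when $\sigma c\,\Delta S+\Delta P=0$. With Eq.~(\ref{DSDP}), this is Eq.~(\ref{cstatic}). That formula is unchanged when $m$ and $q$ both change sign, so we may take $q>|m|$. Then $0<q-m<2q<2q+\sigma(m+q)$, and $-1<c<0$. Hence $\rho\neq0$, and the intensity is modulated with the contrast $2|\rho|/(1+\rho^2)>0$. $\square$

\medskip
The sequence is particularly simple at right angles, where $\rho=0$. The first slot makes the lattice. The second has a uniform intensity, and only serves to cancel the modulation of $\delta_2$. The two settings have $W=2/\ell^2$ and $W=1/\ell$. Weighting them so that $|X|=|\Delta P|$ and $|Y|=|\Delta S|$, we find the contrast
\begin{equation}
V=\ell\left(1+\frac{1}{2\sqrt\tau}\left|\frac{m+q}{m-q}\right|\right)^{-1}.
\end{equation}
For Yb, Ref.~\cite{Katori2015} gives $\beta_l:\beta_c=-309:238$, so that $\ell=0.66$. The contrast then exceeds $0.33$ if $m$ and $q$ have opposite signs.

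\subsection{Two colours for strontium}
\label{two}

For Sr, the same reference gives $\beta_l:\beta_c=-200:-311$, and case (i) applies. A quadratic shift of the opposite sign can be borrowed from a two-photon resonance, driven by one lattice photon and one photon of a second colour. Bichromatic traps have been proposed before to obtain magic conditions for hyperfine transitions~\cite{Carr2016}. Here the second colour must reproduce the intensity pattern of the first at every point. This is possible with crossed beams, because the angle can be chosen for each colour so as to give the same $\ve G$.

We take all fields polarised along $\ve s$, with the bias field in the same direction. There is then no vector shift, and the tensor shift is a constant which we include in $\Delta S$. What follows therefore applies to $^{87}$Sr. Two equal beams at frequency $\omega$, with $|\ve E|^2=I=w(1+\cos\varphi)$, give
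\begin{equation}
\delta_2=-w\,[D(\omega)+C(\omega)\cos\varphi],
\label{DC}
\end{equation}
where $D=\Delta S(1)$, and $C=\Delta S(c)$ at fixed $\ve G$. A single beam gives $-D(\omega)I$. With a second colour of frequency $\omega'$ and intensity $I'$, the second order terms add up, and
\begin{equation}
\delta_4=-\big(b_{11}I^2+2b_{12}II'+b_{22}I'^2\big).
\label{b}
\end{equation}
We make two assumptions.

(a) On an interval $[\omega_-,\omega_+]$ around the magic frequency, $D$ and $C$ are continuous, and each has opposite signs at the two ends. The coefficient $b_{11}$ is continuous and non-zero there.

(b) One clock state has an isolated two-photon resonance of total frequency $\Omega_2$, whose width we neglect. For $\omega$ in this interval and small $\kappa=\omega+\omega'-\Omega_2$, we have $b_{12}=R(\omega)/\kappa+O(1)$ with $R\ne0$. The function $R$, the remainder, $b_{22}$, $D(\omega')$, $C(\omega')$ and the polarisabilities at $\omega'$ are continuous and bounded.

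The first assumption holds as soon as the variation of $\Delta\alpha_{E1}$ across the interval dominates the multipolar and tensor terms. The second describes the usual pole of fourth order perturbation theory, away from any other resonance.

\medskip\noindent\textbf{Result 4.} \emph{Assume (a) and (b), and let $G$ be non-zero and smaller than twice each of the wave numbers involved. There is a two-slot sequence, with two colours in each slot, which forms a lattice of wave vector $\ve G$ and is exactly magic through fourth order. The relative intensity of the second colour is $O(\kappa)$.}

\medskip\noindent\emph{Proof.} Fix a small $\kappa$, with its sign chosen so that $b_{11}b_{12}<0$, and set $\omega'=\Omega_2+\kappa-\omega$. The polynomial $b_{11}+2b_{12}\eta+b_{22}\eta^2$ has the positive root
\begin{equation}
\eta(\omega)=\frac{|b_{11}|}{|b_{12}|+\sqrt{b_{12}^2-b_{11}b_{22}}}.
\end{equation}
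It is continuous in $\omega$, and uniformly $O(\kappa)$. By Eq.~(\ref{b}), $\delta_4$ vanishes identically whenever $I'(\ve r)=\eta I(\ve r)$.

For such a pair of colours, Eq.~(\ref{DC}) holds with
\[
\bar D=D(\omega)+\eta D(\omega'),\qquad \bar C=C(\omega)+\eta C(\omega').
\]
If $\kappa$ is small enough, these two continuous functions of $\omega$ still change sign between $\omega_-$ and $\omega_+$.

In the first slot, both colours form lattices with the same $\ve G$ and the same phase, and $\omega$ is set to a zero $\omega_1$ of $\bar C$. Then $\delta_2=-w\bar D(\omega_1)$ is uniform. If it is zero, no second slot is needed. Otherwise, let $\omega_2$ be the end of the interval at which $\bar D$ has the sign opposite to $\bar D(\omega_1)$. In the second slot, we send one running wave of each colour, at $\omega_2$ and $\Omega_2+\kappa-\omega_2$, with the intensity ratio $\eta(\omega_2)$. Its shift $\delta_2$ is also uniform, and we choose its intensity so as to cancel that of the first slot.

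Both slots have $\delta_4\equiv0$. The modulation of $U_g$ is that of the first colour in the first slot, up to $O(\kappa)$, and is therefore non-zero. $\square$

\medskip
The second slot plays the part of the auxiliary light of Ref.~\cite{Golovizin2024}, and can be weak if $|\bar D(\omega_2)|\gg|\bar D(\omega_1)|$. As before, sequences for different $\ve G$ can be concatenated, here and in Result~3. This gives lattices of any dimension which are exactly magic through fourth order.

In Sr, a suitable resonance is $5s5p\,^3P_0\to5s4f\,^3F_2$, observed with two photons at 818.57\,nm~\cite{Brusch2006}. The partner of the 813.43\,nm lattice is then at 823.8\,nm. Imaging the $\pm1$ orders of one grating onto the atoms gives the same fringes for both colours.

For an order of magnitude, suppose that this resonance also dominates $b_{11}$, with the detuning $\kappa_0=2\omega-\Omega_2=2\pi\times4.6$\,THz, and ignore its hyperfine structure. Two distinct photons can be absorbed in either order, which doubles the amplitude. Hence $\eta\simeq|\kappa|/4\kappa_0$, or $5\times10^{-5}$ for $|\kappa|=2\pi\times1$\,GHz. The linear shift of the second colour is then absorbed by retuning the lattice by about $|\kappa|/4$, that is 250\,MHz.

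\section{What is left in a real lattice?}
\label{real}

We now turn to the departures from the ideal situation. Apart from the bound~(\ref{bound}), the figures in this section are estimates.

\paragraph{Finite beams.} In the lattice of Result~1, let each beam be a superposition of plane waves around its nominal direction, with the polarisation rotated along with the direction. Let $A$ and $A'$ be the integrals of the moduli of the two angular spectra. Let $\epsilon$ bound the r.m.s.\ deviation $d$ of the direction vector, weighted by the same moduli.

By Eq.~(\ref{factors}), two plane waves contribute to $-\delta_2$ with the coefficient
\[
K=-\mu(1-c)\,\ve u\cdot\ve u'-(m-q)(\ve n\cdot\ve u')(\ve n'\cdot\ve u).
\]
Between the two beams, $K$ vanishes for the nominal directions. Each scalar product changes by at most $d+d'$, so that $|K|\le(3|\mu|+2|m-q|)(d+d')$. Within one beam, transversality gives $|K|\le(|\mu|/2+|m-q|)\,|\ve n-\ve n'|^2$, and the mean of $|\ve n-\ve n'|^2$ is at most $2\epsilon^2$. At every point, therefore,
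\begin{multline}
|\delta_2|\le(12|\mu|+8|m-q|)\,\epsilon\,AA'\\
+(|\mu|+2|m-q|)\,\epsilon^2(A^2+A'^2).
\label{bound}
\end{multline}

A Gaussian beam of waist $w_0$ has $\epsilon\simeq2/kw_0$, which is $10^{-3}$ for $w_0=260\,\mu$m. For Sr at right angles, the bound is then 1\% of the amplitude of $\delta_2$ in a standing wave of the same depth. This is pessimistic. Since $K$ is real, the term linear in $\epsilon$ is proportional to $\sin\varphi$ wherever the envelopes are real, and it vanishes at the bottom of the wells. In the geometry of Result~2, the scalar and tensor terms have no correction linear in $\epsilon$, by symmetry under a half turn about the axis.

\paragraph{Settings.} An error $\delta\chi$ on both polarisations~(\ref{pol}) leaves the interference coefficient $2\sqrt{|\Delta S\Delta P|}\,\delta\chi$. For Sr at right angles, this is a fraction $2.1\,\delta\chi$ of the standing wave value at the same depth. An accuracy of 1\,mrad thus reduces the multipolar modulation about 500 times. The lattice frequency must be controlled as in any lattice clock.

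Unlike Results~1 and~2, Results~3 and~4 involve prescribed intensity ratios. This is most demanding for two colours. With the figures given above and the Sr coefficients of Ref.~\cite{Kim2023}, an error of $10^{-3}$ on $\eta$ leaves about $5\,\mu$Hz per $E_r$. This equals the uncompensated hyperpolarisability shift at a depth near $10E_r$. The second colour is thus useful in deeper lattices, or at smaller $|\kappa|$.

\paragraph{Neglected terms.} Switching at a finite angular frequency $\Omega$ adds a ponderomotive shift. Relative to the differential shift in one slot, it is of order $(\omega_{\rm trap}/\Omega)^2$, or $10^{-5}$ for a 30\,kHz trap switched at 10\,MHz. We have not included the sixth order in the field, which grows near a two-photon resonance, nor the multipolar corrections to the hyperpolarisability. The same goes for Doppler and recoil corrections to the polarisabilities, and for time dilation. Result~2 does not cover the non-linear vector and tensor shifts~\cite{Shi2015}, which decrease with the bias field. Finally, a contrast $V<1$ raises the mean intensity, and hence the photon scattering, at a given depth.

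\section{Conclusion}

In this paper, we have shown that the higher order light shifts of a lattice clock can be removed at the level of the potential, so that their cancellation does not rely on any knowledge of the atomic motion. One frequency and two beams cancel all multipoles, with the optimal contrast~(\ref{Vstar}). For $^{87}$Sr, a wave plate in a retro-reflected beam is sufficient. The hyperpolarisability can be cancelled at the same time, with one frequency when $\beta_l$ and $\beta_c$ have opposite signs, and with two colours when they have the same sign.

Several questions are still open. First, these lattices have to be tested, and the accuracy they allow will depend on the control of polarisation and of intensity ratios. Second, we have not determined the best contrast through fourth order, nor whether a static field can replace the sequence of Result~3 when the M1 term dominates. Third, tightly focused tweezers lie outside the useful range of the bound~(\ref{bound}), and call for a separate study.

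\end{document}
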